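\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Proj}{\operatorname{Proj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Flag varieties and distributive lattices]{Degeneration of flag varieties and Schubert varieties to the toric varieties of distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all Lie types, the flag varieties $G/P$ whose multicone
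degenerates to the toric variety of a distributive lattice. For $G/B$ this
happens exactly in types $A$ and $C$, which settles the problem of extending
the method of Gonciulea--Lakshmibai and Dehy--Yu to the other types. In simply
laced types, a Schubert variety $S(w)\subset\PP(V(\lambda))$ has such a
degeneration exactly when $w$ is $\lambda$-minuscule. The main obstruction is
an inequality satisfied by the polytope of every normal toric degeneration. It
is proved by deforming rational curves.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper, we find all the flag varieties, and all the polarized Schubert
varieties of simply laced type, that degenerate to the toric variety of a
distributive lattice. For example, the full flag variety of a simple group does
so only in types $A$ and $C$, and no flag variety of $E_8$ does.

Gonciulea and Lakshmibai \cite{GL} degenerated minuscule varieties and the flag
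varieties of $SL_n$ to varieties with equations
$x_ax_b=x_{a\vee b}x_{a\wedge b}$, where $a,b$ run over a distributive lattice.
Dehy and Yu \cite{DY} did the same for a class of Schubert varieties in
$SL_n/B$. They expected the method to carry over to the other types, and they
singled out the construction of the lattice as the difficulty. The existence of
\emph{some} toric degeneration was then proved for all Schubert varieties by
Caldero \cite{Ca}, and many further ones have been found, see \cite{AB,FFL}.
But these come from polytopes that are in general far more complicated.
Distributive lattices were found for the symplectic groups \cite{Ok,Ka,Ki}.
The later work on poset polytopes is likewise centred on types $A$ and $C$
\cite{ABS,MM} and on minuscule varieties \cite{SW}. In type $G_2$, the toric
initial ideals of the flag variety have recently been listed by computer
\cite{JKSV}. We know of no earlier result that excludes distributive lattices
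for arbitrary flat families.

Let $G$ be a simply connected simple complex group, with Borel subgroup $B$,
maximal torus $T$ and Weyl group $W$. The simple roots $\alpha_i$ and the
fundamental weights $\omega_i$ are numbered as in Bourbaki, and $\theta$ is the
highest root. For a non-empty set $J$ of nodes, let $P_J$ be the parabolic
subgroup that stabilizes the highest weight lines
$\C v_{\omega_j}\subset V(\omega_j)$, $j\in J$. The \emph{multicone} over
$G/P_J$ is the closure of $G\cdot\bigoplus_{j\in J}\C v_{\omega_j}$ in
$\bigoplus_{j\in J}V(\omega_j)$. It has dimension $\dim G/P_J+|J|$, and its
coordinate ring is
$$
R_J=\bigoplus_{k\in\N^J}H^0\bigl(G/P_J,\mathcal L_{\sum k_j\omega_j}\bigr).
$$
We prove that $R_J$ degenerates, with its grading, to the ring of a
distributive lattice if and only if $J$ appears in the following table.
$$
\begin{array}{c|l}
G & J\\ \hline
A_n,\ C_n & \text{any set of nodes}\\
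B_n\ (n\geq 3) & \text{any subset of }\{1,n\}\\
D_n\ (n\geq 4) & \text{any proper subset of }\{1,n-1,n\}\\
E_6 & \text{any subset of }\{1,6\}\\
E_7 & \{7\}\\
F_4 & \{4\}\\
G_2 & \{1\}
\end{array}
$$
The degenerations are not assumed to be equivariant, nor to come from a
Gr\"obner basis or a valuation.

The main idea is to look at rational curves. Each positive linear relation among
the facets of a polytope gives a free rational curve on its toric variety, and
such a curve survives in the neighbouring fibres of any flat family. For a
distributive lattice, one obtains lines whose directions span the tangent space
at a general point. On $G/P\subset\PP(V(\lambda))$, a rational curve needs
degree at least $\langle\lambda,\theta^\vee\rangle$ for its tangent vector to
have a component along the highest root. The comparison gives an inequality for
\emph{every} normal toric degeneration, those of \cite{Ca,AB,FFL} included.
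The use of minimal rational curves to study degenerations of $G/P$ is due to
Hwang and Mok \cite{HM}, who treated smooth special fibres. The lines on $G/P$
are described in \cite{LM}, and those on toric varieties in \cite{It}.

For the converse, we use the $\lambda$-minuscule elements of D.~Peterson
\cite{Pr,Ste}. Outside types $A$ and $C$, each multicone in the table is a
linear section of the cone over a $\lambda$-minuscule Schubert variety of a
possibly larger group, which may be a Kac--Moody group.

The paper is organized as follows. Section~1 contains the definitions and the
facts about lattices that we need, and Section~2 the statements of the theorems.
The inequality for toric degenerations is proved in Section~3. The necessity of
our conditions follows in Section~4, and Sections~5 and~6 construct the
degenerations. Section~7 gives some consequences and says what remains open.

\section{Distributive lattices and polytopes}

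Let $L$ be a finite distributive lattice. It is the lattice of (lower) ideals of
a finite poset $Q$. Its \emph{Hibi ring} is
$$
\C[L]=\C[x_a\mid a\in L]\big/(x_ax_b-x_{a\vee b}x_{a\wedge b}).
$$
By \cite{Hi}, the map $x_I\mapsto t_0\prod_{p\in I}t_p$ embeds $\C[L]$ in a
polynomial ring, the monomials $x_{a_1}\cdots x_{a_m}$ with
$a_1\leq\dots\leq a_m$ form a basis, and $\dim\C[L]=|Q|+1$. Note that $|Q|$ is
the length of every maximal chain of $L$.

\begin{defn}\label{def:grading}
A \emph{$J$-grading} of $L$ is a surjection $c:L\to J$ which is a lattice
homomorphism for some total order on $J$. It makes $\C[L]$ an $\N^J$-graded
ring, in which the degree of $x_a$ is the basis vector indexed by $c(a)$. For
$J'\subset J$, we denote by $L_{J'}$ the sublattice $c^{-1}(J')$.
\end{defn}

The lattices of \cite{GL,DY} are graded in this way.

\begin{defn}\label{def:degen}
A \emph{family} is a flat, finitely generated, $\N^J$-graded algebra $\cR$ over
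$\cR_0=\cO(Z)$, where $Z$ is a smooth connected affine curve with a marked point
$0$. A graded ring $R$ \emph{degenerates} to $R'$ if there is a family whose
fibre at $0$ is isomorphic to $R'$ and whose other fibres are isomorphic to $R$,
as graded rings. It \emph{degenerates to a Hibi ring} if one can take
$R'=\C[L]$ with $L$ a $J$-graded distributive lattice.
\end{defn}

The part of $\cR$ with degrees in $\N^{J'}$ is both a direct summand and a
quotient ring of $\cR$. Hence, if $R_J$ degenerates to $\C[L]$, then $R_{J'}$
degenerates to $\C[L_{J'}]$ for every non-empty $J'\subset J$.

\begin{lem}\label{lem:three}
Let $L$ be graded by $J=\{i,j,k\}$, with $j$ in the middle of the total order.
Then
$$
\dim\C[L_{\{i,j\}}]+\dim\C[L_{\{j,k\}}]=\dim\C[L]+\dim\C[L_{\{j\}}].
$$
\end{lem}

\begin{proof}
Say that $i$ precedes $k$. Let $a$ and $b$ be the least and the greatest element
of $L_{\{j\}}$, and let $\hat0,\hat1$ be those of $L$. If $c(x)\in\{i,j\}$, then
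$c(x\vee b)=j$, so $x\leq b$. Thus $L_{\{i,j\}}=[\hat0,b]$. Likewise
$L_{\{j,k\}}=[a,\hat1]$, and so $L_{\{j\}}=[a,b]$. It remains to add up lengths
along a maximal chain through $a$ and $b$.
\end{proof}

\begin{lem}\label{lem:cut}
Let $\cR$ be a family whose fibres are domains, with fibre $\C[L]$ at $0$. Let
$o$ be the least (or the greatest) element of $L$, and suppose that it has
exactly one neighbour in the Hasse diagram. Let $h\in\cR$ be a homogeneous lift
of $x_o$. After shrinking $Z$ around $0$, the ring $\cR/(h)$ is a family whose
fibres are domains, with fibre $\C[L\setminus\{o\}]$ at $0$.
\end{lem}

\begin{proof}
The set $L\setminus\{o\}$ is a sublattice and $x_o$ occurs in no non-trivial
relation, so $\C[L]/(x_o)=\C[L\setminus\{o\}]$. Shrink $Z$ so that $h$ is
non-zero on every fibre. Multiplication by $h$ is then injective on every fibre,
so the graded pieces of $\cR'=\cR/(h)$ are locally free. Adjoin a variable $s$
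of degree one and use the total degree. The flat projective morphism
$\Proj\cR'[s]\to Z$ has an integral fibre at $0$, hence integral fibres near $0$
\cite[12.2.4]{EGA}. The spectra of the fibres of $\cR'$ are the open subsets
$s\neq0$ of these.
\end{proof}

Next, let $M$ be a lattice of rank $N$, and let $\Delta\subset M\otimes\R$ be a
rational polytope of dimension $N$. We write
$$
\Delta=\{x\mid \langle u_F,x\rangle+b_F\geq0\ \text{ for all facets }F\},
$$
where the normals $u_F$ are primitive vectors of the dual lattice. Let
$\C[\Delta]$ be the algebra of the semigroup
$\{(m,x)\in\N\times M\mid x\in m\Delta\}$, graded by $m$. Then
$Y_\Delta=\Proj\C[\Delta]$ is a normal projective toric variety.

\begin{defn}
A \emph{relation} of $\Delta$ is a collection of integers $a_F\geq0$ with
$\sum a_Fu_F=0$. Its \emph{degree} is $\sum a_Fb_F$, and it \emph{involves}
$u_F$ if $a_F>0$. For $1\leq k\leq N$, we denote by $\delta_k(\Delta)$ the least
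$d$ such that the normals involved in relations of degree at most $d$ span a
space of dimension at least $k$. We set $\delta(\Delta)=\delta_N(\Delta)$.
\end{defn}

In other words, a relation of degree $d$ is a way of adding up facet
inequalities so as to obtain the inequality $d\geq0$.

\begin{lem}\label{lem:order}
For the grading by total degree, we have $\C[L]=\C[\Delta]$ with
$\delta(\Delta)\leq1$.
\end{lem}

\begin{proof}
We take for $\Delta$ the order polytope of $Q$ \cite{Hi,Sta}. Its facets are
given by $1-x_p\geq0$ for $p$ minimal, by $x_p-x_q\geq0$ for $q$ covering $p$,
and by $x_q\geq0$ for $q$ maximal. Along a maximal chain of $Q$, these
inequalities add up to $1\geq0$. Every facet occurs along some maximal chain.
\end{proof}

\section{Theorems on degeneration}

\begin{thm}\label{thm:flag}
The ring $R_J$ degenerates to a Hibi ring if and only if
\begin{enumerate}
\item $\langle\omega_j,\theta^\vee\rangle=1$ for every $j\in J$, and
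\item $J$ is contained in a path of the Dynkin diagram.
\end{enumerate}
\end{thm}

The numbers $\langle\omega_j,\theta^\vee\rangle$ are the coefficients of
$\theta^\vee$ on the simple coroots. Reading them off gives the table of the
introduction. Given (1), condition (2) excludes only $J=\{1,n-1,n\}$ in type
$D_n$.

When dealing with Schubert varieties, we also allow $G$ to be a Kac--Moody group
\cite{Ku}, and we call it \emph{simply laced} if its Cartan matrix is symmetric.
Let $\lambda$ be a dominant weight and let $w$ be of minimal length in its coset
modulo the stabilizer of $\lambda$. Let $S(w)$ be the closure of
$B\cdot[v_{w\lambda}]$ in $\PP(V(\lambda))$. Its homogeneous coordinate ring is
$$
R_w(\lambda)=\bigoplus_{m\geq0}E_w(m\lambda)^*,
$$
where $E_w(-)$ denotes the Demazure module. Let $\Inv(w)$ be the set of positive
roots $\beta$ with $w\beta<0$. It has $\ell(w)$ elements, and they all satisfy
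$\langle\lambda,\beta^\vee\rangle\geq1$.

\begin{defn}[Peterson; see \cite{Pr,Ste}]
The element $w$ is \emph{$\lambda$-minuscule} if
$\langle\lambda,\beta^\vee\rangle=1$ for all $\beta\in\Inv(w)$. Equivalently,
$w=s_{i_\ell}\cdots s_{i_1}$ with
\begin{equation}\label{eq:minuscule}
\langle\lambda-\alpha_{i_1}-\dots-\alpha_{i_{q-1}},\alpha_{i_q}^\vee\rangle=1
\qquad(1\leq q\leq\ell).
\end{equation}
\end{defn}

\begin{thm}\label{thm:schubert}
Let $G$ be simply laced. Then $R_w(\lambda)$ degenerates to a Hibi ring if and
only if $w$ is $\lambda$-minuscule.
\end{thm}

Both theorems rest on the following property of arbitrary normal toric
degenerations.

\begin{thm}\label{thm:bound}
Suppose that $w\neq1$ and that $R_w(\lambda)$ degenerates to $\C[\Delta]$ for
some rational polytope $\Delta$.
\begin{enumerate}
\item If $G$ is simple of finite type and $S(w)$ is the whole orbit
$G\cdot[v_\lambda]$, then
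$\delta(\Delta)\geq\langle\lambda,\theta^\vee\rangle$.
\item If $G$ is simply laced and $d_1\leq\dots\leq d_N$ are the numbers
$\langle\lambda,\beta^\vee\rangle$, $\beta\in\Inv(w)$, then
$\delta_k(\Delta)\geq d_k$ for all $k$.
\end{enumerate}
\end{thm}

\section{Rational curves and proof of Theorem~\ref{thm:bound}}

Let $\cR$ be a family as in Theorem~\ref{thm:bound}, and let $\cX=\Proj\cR$. The
morphism $\cX\to Z$ is flat and projective. Its fibre at $0$ is $Y=Y_\Delta$,
and its other fibres are isomorphic to $S(w)$. For $m$ sufficiently divisible,
$\cO_{\cX}(m)$ is a line bundle. It restricts to $\cO(m)$ on $S(w)$ and to
$\cO(\sum mb_FD_F)$ on $Y$, where $D_F$ is the toric divisor of the facet $F$.
We define the \emph{degree} of a map $f$ from $\PP^1$ to a fibre as
$\frac1m\deg f^*\cO_{\cX}(m)$.

We begin with a standard construction of curves on a toric variety, see for
instance \cite{Pa}.

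\begin{lem}\label{lem:toriccurves}
Let $d=\delta_k(\Delta)$. There are maps $f_1,\dots,f_k$ from $\PP^1$ to the
smooth locus of $Y$, of degree at most $d$, which send $0$ to the identity of
the torus and whose derivatives at $0$ are linearly independent.
\end{lem}

\begin{proof}
Take a relation $(a_F)$ of degree at most $d$. Let $v_1,\dots,v_r$ be the list
in which $u_F$ appears $a_F$ times, and view the $v_j$ as one-parameter
subgroups of the torus. For distinct non-zero numbers $c_1,\dots,c_r$, set
$$
f(z)=\prod_{j=1}^r v_j(1+c_jz).
$$
Since $\sum v_j=0$, the point $f(\infty)$ lies in the torus. At $z=-1/c_j$, the
curve meets transversally the open orbit of the divisor with normal $v_j$. So
$f$ meets only orbits of codimension at most one, and these lie in the smooth
locus. Its degree is $\sum a_Fb_F\leq d$. Finally, $f(0)$ is the identity and
$f'(0)=\sum c_jv_j$. As the $c_j$ and the relation vary, these vectors span the
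same space as the normals involved in relations of degree at most $d$.
\end{proof}

\begin{lem}\label{lem:deform}
Let $d=\delta_k(\Delta)$ and let $x$ be a general point of $S(w)$. There are $k$
maps $\PP^1\to S(w)$ of degree at most $d$ which send $0$ to $x$ and whose
derivatives at $0$ are linearly independent.
\end{lem}

\begin{proof}
Let $\cX^\circ\subset\cX$ be the open set where $\cX\to Z$ is smooth. By
flatness, it contains the smooth locus of $Y$. Let $H$ be the scheme of maps
from $\PP^1$ to the fibres of $\cX^\circ\to Z$, and let
$\mathrm{ev}:H\to\cX^\circ$ be the evaluation at $0$.

Let $f_i$ be as in Lemma~\ref{lem:toriccurves}. The vector fields of the torus
action generate $f_i^*T_Y$ at $0$. Hence this bundle is a sum of line bundles of
non-negative degree, and
$$
H^1\bigl(\PP^1,f_i^*T_Y\otimes\cO(-1)\bigr)=0 .
$$
This group contains the obstructions to deforming $f_i$ along with a prescribed
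deformation of the point $f_i(0)$ in $\cX^\circ$. So $\mathrm{ev}$ is smooth at
$f_i$ \cite[II.1.7 and II.3.5]{Ko}.

Consequently the $k$-fold fibre product of $H$ over $\cX^\circ$ is smooth over
$\cX^\circ$ at the point $(f_1,\dots,f_k)$. On a neighbourhood of this point,
the degrees are constant and the derivatives at $0$ remain independent. The
image of this neighbourhood contains a non-empty open subset of $\cX^\circ$. As
$\cX^\circ\to Z$ is an open map, this subset meets a fibre other than $Y$, and
it does so in a dense open set.
\end{proof}

We now bound the degrees of curves on $S(w)$ from below. Translate $S(w)$ by a
representative of $w^{-1}$. Its open cell becomes the orbit of $[v_\lambda]$
under the group $U_w=\prod_{\beta\in\Inv(w)}U_{-\beta}$, which preserves the
translated variety. After ordering $\Inv(w)$, we identify the cell with an
affine space through
$$
(\xi_\beta)\longmapsto\prod_\beta\exp(\xi_\beta X_{-\beta})\,[v_\lambda].
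$$
An element $t\in T$ multiplies the coordinate $\xi_\beta$ of a point by
$\beta(t)^{-1}$. Since $U_w$ is transitive on the cell, Lemma~\ref{lem:deform}
holds for $x=[v_\lambda]$.

\begin{lem}\label{lem:lower}
Let $f$ be a non-constant map from $\PP^1$ to the translate of $S(w)$, with
$f(0)=[v_\lambda]$. Let $k_\beta\in\{1,2,\dots,\infty\}$ be the order of
$\xi_\beta\circ f$ at $0$. Let $\eta$ be a real linear form on the root lattice
which is positive on $\Inv(w)$. Then there is a root $\gamma\in\Inv(w)$ which
maximizes $\eta(\gamma)/k_\gamma$ and satisfies
$$
\deg f\geq k_\gamma\langle\lambda,\gamma^\vee\rangle .
$$
\end{lem}

\begin{proof}
No two roots of $\Inv(w)$ are proportional. After a small rational perturbation
of $\eta$, the maximum is therefore attained at a single root $\gamma$, which
was already a maximizer. After scaling, we may assume that $\eta$ is a
one-parameter subgroup of $T$ and that $e=\eta(\gamma)/k_\gamma$ is a positive
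integer. For $s\in\C^*$, set
$$
f_s(z)=\eta(s)\cdot f(s^ez).
$$
Then $\xi_\beta(f_s(z))=s^{-\eta(\beta)}\xi_\beta(f(s^ez))$. As $s\to0$, this
tends to $0$ for $\beta\neq\gamma$, because $ek_\beta>\eta(\beta)$. For
$\beta=\gamma$, it tends to $cz^{k_\gamma}$ with $c\neq0$. So $f_s$ converges
pointwise on $\C$ to
$$
f_0(z)=\exp(cz^{k_\gamma}X_{-\gamma})\,[v_\lambda],
$$
a map of degree $k_\gamma\langle\lambda,\gamma^\vee\rangle$.

On the other hand, each $f_s$ is given by a vector of polynomials of degree at
most $\deg f$. Normalize its coefficients to have norm one and pass to a
convergent subsequence. The limit is a non-zero vector of polynomials of degree
at most $\deg f$, which gives $f_0$ away from finitely many points. Hence
$\deg f_0\leq\deg f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
(1) Here $\theta\in\Inv(w)$. By Lemma~\ref{lem:deform} with $k=N$, there is a
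map $f$ of degree at most $\delta(\Delta)$ with $k_\theta=1$. Take for $\eta$
the height. Then $\theta$ is the only maximizer in Lemma~\ref{lem:lower}, and
$\deg f\geq\langle\lambda,\theta^\vee\rangle$.

(2) Fewer than $k$ roots of $\Inv(w)$ satisfy
$\langle\lambda,\beta^\vee\rangle<d_k$. So one of the $k$ maps of
Lemma~\ref{lem:deform}, say $f$, has $k_\beta=1$ for a root $\beta$ with
$\langle\lambda,\beta^\vee\rangle\geq d_k$. Since the Cartan matrix is
symmetric, there is a linear form $\eta$ with
$\eta(\gamma)=\langle\lambda,\gamma^\vee\rangle$ for all real roots $\gamma$.
Lemma~\ref{lem:lower} then gives a root $\gamma$ with
$$
\delta_k(\Delta)\geq\deg f\geq k_\gamma\eta(\gamma)\geq\eta(\gamma)/k_\gamma
\geq\eta(\beta)\geq d_k. \qedhere
$$
\end{proof}

\section{Conditions (1) and (2) of Theorem~\ref{thm:flag}}

\begin{prop}\label{prop:necessary}
If $R_J$ degenerates to a Hibi ring $\C[L]$, then conditions {\rm(1)} and
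{\rm(2)} of Theorem~\ref{thm:flag} hold.
\end{prop}

\begin{proof}
For $j\in J$, the ring $R_{\{j\}}$ degenerates to $\C[L_{\{j\}}]$. By
Lemma~\ref{lem:order} and Theorem~\ref{thm:bound}(1), we have
$\langle\omega_j,\theta^\vee\rangle\leq1$. This is condition (1).

Suppose that (2) fails. Then $J$ consists of the three ends of the diagram
$D_n$. Name them $i,j,k$ as in Lemma~\ref{lem:three}. Degeneration preserves
dimension, so that lemma gives
$$
\dim G/P_{\{i,j\}}+\dim G/P_{\{j,k\}}-\dim G/P_J-\dim G/P_{\{j\}}=0.
$$
Now $\dim G/P_{J'}$ is the number of positive roots whose support meets $J'$.
The left-hand side is therefore the number of positive roots whose support
contains $i$ and $k$ but not $j$. The sum of the simple roots along the path
from $i$ to $k$ is such a root, a contradiction.
\end{proof}

In the same way, Lemma~\ref{lem:order} and Theorem~\ref{thm:bound}(2) give the
``only if'' part of Theorem~\ref{thm:schubert}.

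\section{The distributive lattice of a minuscule element}

In this section, $G$ is a simply laced Kac--Moody group and
$w=s_{i_\ell}\cdots s_{i_1}$ satisfies \eqref{eq:minuscule}. We call $i_p$ the
\emph{label} of $p$. The \emph{heap} of $w$ is the set $Q=\{1,\dots,\ell\}$ with
the partial order generated by
$$
p\prec q\quad\text{if}\quad p<q\ \text{ and }\
\langle\alpha_{i_p},\alpha_{i_q}^\vee\rangle\neq0 .
$$
Let $L^w$ be its lattice of ideals. For $I\in L^w$, set
$\mu_I=\lambda-\sum_{p\in I}\alpha_{i_p}$. The elements with a given label form
a chain, so $\mu_I$ determines $I$.

The combinatorics of heaps is due to Proctor and Stembridge \cite{Pr,Ste}, and
its link with Demazure modules is studied in \cite{DEKM}. When $\lambda$ is a
minuscule weight, Proposition~\ref{prop:heap} below is the theorem of \cite{GL};
see also \cite{SW}. We give full proofs, as we need the Kac--Moody case and the
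explicit family.

\begin{lem}\label{lem:add}
Let $I\in L^w$, and suppose that $q$ is the first element of label $i$ outside
$I$. Then $\langle\mu_I,\alpha_i^\vee\rangle\leq1$, with equality if and only if
$I\cup\{q\}$ is an ideal.
\end{lem}

\begin{proof}
Let $A$ be the set of $p<q$ with $\langle\alpha_{i_p},\alpha_i^\vee\rangle\neq0$.
As $q\notin I$, every $p\in I$ with
$\langle\alpha_{i_p},\alpha_i^\vee\rangle\neq0$ lies in $A$. So
\eqref{eq:minuscule} gives
$$
\langle\mu_I,\alpha_i^\vee\rangle
=1+\sum_{p\in A\setminus I}\langle\alpha_{i_p},\alpha_i^\vee\rangle .
$$
No element of $A\setminus I$ has label $i$, so each term of the sum is negative.
The sum is empty exactly when $A\subset I$, that is, when $I\cup\{q\}$ is an
ideal.
\end{proof}

We transport the Bruhat order and the length from the minimal coset
representatives to the orbit $W\lambda$, so that $\lambda$ is the least element.

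\begin{lem}\label{lem:count}
The map $I\mapsto\mu_I$ is an isomorphism from $L^w$ onto the Bruhat interval
$[\lambda,w\lambda]$. Moreover, $R_w(\lambda)$ and $\C[L^w]$ have the same
Hilbert function.
\end{lem}

\begin{proof}
Let $\mu\in W\lambda$. If $\langle\mu,\alpha_i^\vee\rangle\leq0$, then
$s_i\mu\leq\mu$. Otherwise $s_i\mu$ covers $\mu$, and
$[\lambda,s_i\mu]=[\lambda,\mu]\cup s_i[\lambda,\mu]$.

Adding elements one at a time and using Lemma~\ref{lem:add}, we see that $\mu_I$
lies in $W\lambda$ and has length $|I|$, and that $I\subset I'$ implies
$\mu_I\leq\mu_{I'}$. Next, we show by induction on $k$ that every element of
$[\lambda,\mu_{\{1,\dots,k\}}]$ is some $\mu_I$ with $I\subset\{1,\dots,k\}$. By
the facts just recalled, it suffices to consider $s_{i_k}\mu_I$ with
$I\subset\{1,\dots,k-1\}$ and $\langle\mu_I,\alpha_{i_k}^\vee\rangle>0$. By
Lemma~\ref{lem:add}, this weight is $\mu_{I\cup\{q\}}$ for some $q\leq k$. So the
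map is bijective.

Suppose that $\mu_{I'}=s_\beta\mu_I$ covers $\mu_I$, with $\beta>0$. Then
$|I'|=|I|+1$, so $\mu_I-\mu_{I'}=\langle\mu_I,\beta^\vee\rangle\beta$ has height
one. Hence $\beta$ is simple, $I\subset I'$, and
\begin{equation}\label{eq:bond}
\langle\mu_I,\beta^\vee\rangle=1 .
\end{equation}
This proves the first assertion.

By Littelmann's form of the Demazure character formula \cite{Li},
$\dim E_w(m\lambda)$ is the number of Lakshmibai--Seshadri paths of shape
$m\lambda$ with initial direction at most $w$. Such a path consists of a chain
$w\lambda\geq\tau_1>\dots>\tau_r$ in $W\lambda$ and of numbers
$0<a_1<\dots<a_r=1$. It is subject to the condition that, for $j<r$, some
saturated chain joins $\tau_{j+1}$ to $\tau_j$ with
$ma_j\langle\mu,\beta^\vee\rangle\in\Z$ at each of its steps $\mu<s_\beta\mu$.
By \eqref{eq:bond}, the condition just says that $ma_j\in\Z$. Repeating $\tau_j$
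exactly $m(a_j-a_{j-1})$ times, where $a_0=0$, we obtain a bijection with the
weakly decreasing sequences of $m$ elements of $L^w$.
\end{proof}

In particular, $E_w(\lambda)$ has a basis of extremal vectors $v_I$ of weights
$\mu_I$. Let $p_I\in R_w(\lambda)$ be the dual coordinates. We give both $p_I$
and $x_I$ the degree $\lambda-\mu_I$ in the root lattice.

\begin{prop}\label{prop:heap}
There is a family $\cR$ over $\C[z]$, graded also by the root lattice, with
$\cR[z^{-1}]\cong R_w(\lambda)[z^{\pm1}]$ and $\cR/(z)\cong\C[L^w]$. It is
generated by elements $\tilde p_I$ which correspond to $p_I$ times a power of
$z$ under the first isomorphism, and to $x_I$ under the second.
\end{prop}

\begin{proof}
The points
$$
y(t)=\exp(t_\ell X_{-\alpha_{i_\ell}})\cdots\exp(t_1X_{-\alpha_{i_1}})\,v_\lambda
=\sum_I p_I(t)\,v_I
$$
give a dense subset of $S(w)$, the image of a chart of the Bott--Samelson
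variety. So $R_w(\lambda)$ is the subalgebra of $\C[t_0,\dots,t_\ell]$ generated
by the $t_0p_I(t)$.

Let $I\subset\{1,\dots,k-1\}$ be an ideal, and let $q\leq k$ be the first element
of label $i_k$ outside $I$. Since $v_I$ is extremal, Lemma~\ref{lem:add} shows
that $\exp(t_kX_{-\alpha_{i_k}})v_I$ equals $v_I+ct_kv_{I\cup\{q\}}$ with
$c\neq0$ if $I\cup\{q\}$ is an ideal, and equals $v_I$ otherwise. It follows
that $p_I(t)$ is a linear combination of monomials $t^K=\prod_{k\in K}t_k$,
where $K\subset Q$ has the same labels as $I$, counted with multiplicity. The
monomial $t^I$ does occur, because each $I\cap\{1,\dots,k\}$ is an ideal. We
rescale $v_I$ so that its coefficient is $1$.

Put $\|K\|=\sum_{k\in K}k$. The ideal $I$ contains the first elements of each
label, so $\|K\|>\|I\|$ for all the other monomials $t^K$ of $p_I(t)$. Thus
$$
\tilde p_I=z^{-\|I\|}\,t_0\,p_I(zt_1,z^2t_2,\dots,z^\ell t_\ell)
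$$
is a polynomial whose value at $z=0$ is $t_0t^I$. Let $\cR$ be the
$\C[z]$-algebra generated by the $\tilde p_I$. It is torsion free, hence flat,
and $\cR[z^{-1}]\cong R_w(\lambda)[z^{\pm1}]$. Setting $z=0$ gives a surjection
$\cR/(z)\to\C[L^w]$, which is bijective by Lemma~\ref{lem:count}. The grading by
the root lattice is given by $\deg t_k=\alpha_{i_k}$ for $k\geq1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:schubert}.

\section{Sufficiency of the conditions of Theorem~\ref{thm:flag}}

By the observation following Definition~\ref{def:degen}, it is enough to treat
the maximal sets $J$ of the table, up to diagram automorphisms.

\subsection{Types $A$, $C$ and $E_7$}
In type $E_7$, the weight $\omega_7$ is minuscule and
Proposition~\ref{prop:heap} applies.

In types $A$ and $C$, the ring of the multicone over $G/B$ is known to
degenerate, with its grading, to the semigroup algebra of Gelfand--Tsetlin
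patterns; see \cite{GL,KM} for type $A$ and \cite{Ok,Ka,Ki} for type $C$. These
patterns are the order-reversing maps from a finite poset of positions to $\N$.
The first position of the top row is its least element. If $Q$ is the poset of
the other positions, the semigroup algebra is the Hibi ring of the ideals of
$Q$. The degree of an ideal is given by the number of positions of the top row
that it contains. As the top row is a chain, this is a $J$-grading.

\subsection{Type $D_n$}\label{sec:D}
We must treat $J=\{1,n\}$ and $J=\{n-1,n\}$. We set, respectively,
$$
(\omega,\omega',j)=(\omega_1,\omega_n,n-1)\qquad\text{and}\qquad
(\omega,\omega',j)=(\omega_n,\omega_{n-1},1).
$$
Let $w_0$ be the longest element of $W$, and put $\mu=w_0\omega$ and
$\mu'=\mu+\omega_j$. In the usual coordinates, we have $\mu=(-1,0,\dots,0)$ and
$\mu'=\frac12(-1,1,\dots,1,-1)$ in the first case. In the second, we have
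$\mu=\frac12(-1,\dots,-1,\pm1)$, and $\mu'$ differs from it in the first sign.
In both cases, $\alpha_j$ has coefficient $1$ in $\omega-\mu$, and the pair
$(\mu,\mu')$ is conjugate under $W$ to $(\omega,\omega')$.

Let $\tilde G$ be the Kac--Moody group whose diagram is obtained by joining a new
node $0$ to the node $j$ by a simple edge. Let $\lambda$ be the fundamental
weight of $\tilde G$ with the same index as $\omega$. We build an element $w$ of
its Weyl group in three stages, starting from the weight $\lambda$.
\begin{itemize}
\item Apply simple reflections of $W$, each lowering the weight, until its
restriction to $T$ is $\mu$. Call this weight $\nu$.
\item Apply $s_0$. We have $\langle\nu,\alpha_0^\vee\rangle=1$, and
$\nu-\alpha_0$ restricts to $\mu'$.
\item Apply simple reflections of $W$, each lowering the weight, until its
restriction is $w_0\omega'$.
\end{itemize}
As $\omega$ and $\omega'$ are minuscule, each step subtracts one simple root. So
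$w$ is $\lambda$-minuscule. If $\rho^\vee$ is the half sum of the positive
coroots of $G$, then
$$
\ell(w)=\langle\omega+\omega_j+\omega',\rho^\vee\rangle+1
=(n-1)+\binom n2+1=\dim G/P_J+1 .
$$

The cone over $S(w)$ is stable under $G$, because
$\langle w\lambda,\alpha_i^\vee\rangle\leq0$ for $i\neq0$. It contains the plane
spanned by the extremal vectors $v_\nu$ and $v_{\nu-\alpha_0}$. These generate
$G$-submodules $V(\omega)$ and $V(\omega')$, and the plane is a translate of
$\C v_\omega\oplus\C v_{\omega'}$. So the cone contains the multicone over
$G/P_J$. Both are irreducible of dimension $\dim G/P_J+2$, so they are equal,
and $R_J=R_w(\lambda)$.

The heap of $w$ has exactly one element $q$ of label $0$. The coordinate $p_I$
belongs to $V(\omega)^*$ if $q\notin I$, and to $V(\omega')^*$ if $q\in I$. This
defines a $J$-grading of $L^w$. The family of Proposition~\ref{prop:heap}
respects it, since it is graded by the coefficient of $\alpha_0$. Hence $R_J$
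degenerates to $\C[L^w]$.

\subsection{Type $E_6$}
Let $J=\{1,6\}$. We apply Proposition~\ref{prop:heap} to the minuscule variety of
$E_7$, which has dimension $27$, and $\lambda=\omega_7$. The lattice $L^w$ has
$56$ elements. According as the coefficient of $\alpha_7$ in $\lambda-\mu_I$ is
$0$, $1$, $2$ or $3$, the vectors $v_I$ span the summands of the $E_6$-module
$$
V(\lambda)=\C\oplus V\oplus V^*\oplus\C,
$$
where $V$ and $V^*$ are the two minuscule modules of $E_6$.

Each of the elements $\emptyset$ and $Q$ of $L^w$ has exactly one neighbour.
Apply Lemma~\ref{lem:cut} to $\tilde p_\emptyset$ and then to $\tilde p_Q$. It
shows that $R'=R_w(\lambda)/(p_\emptyset,p_Q)$ is a domain of dimension $26$,
which degenerates to $\C[L']$ with $L'=L^w\setminus\{\emptyset,Q\}$. The lattice
$L'$ is $J$-graded according as an ideal does or does not contain the second
element of label $7$. As before, the family respects this grading.

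It remains to identify the $E_6$-stable variety
$\operatorname{Spec}R'\subset V\oplus V^*$. It contains the plane spanned by some
$v_I\in V$ and $v_{I'}\in V^*$ with $\mu_{I'}=\mu_I-\alpha_7$. The restrictions
of these weights to $E_6$ have square length $4/3$, and so does their difference
$\omega_6$. Their scalar product is therefore $2/3=(\omega_1,\omega_6)$. Now the
weights of $V(\omega_6)$ having scalar product $2/3$ with $\omega_1$ are the ten
weights of the vector representation of $D_5$, and they form one orbit under the
stabilizer of $\omega_1$. So the plane is a translate of
$\C v_{\omega_1}\oplus\C v_{\omega_6}$. Hence $\operatorname{Spec}R'$ contains
the multicone over $E_6/P_J$. The latter has dimension $24+2$, so $R'=R_J$.

\subsection{Types $B_n$, $F_4$ and $G_2$}
The varieties $G_2/P_{\{1\}}$ and $B_3/P_{\{1\}}$ are the same quadric in
$\PP^6$, so type $G_2$ follows from type $B_3$. For the remaining cases, we use
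the inclusions $G\subset G'$ below.
$$
\begin{array}{cc|cc|c|c}
G&J&G'&J'&\dim G/P_J&\dim G'/P_{J'}\\ \hline
B_n&\{1,n\}&D_{n+1}&\{1,n+1\}&\binom{n+1}2+n-1&\binom{n+1}2+n\\[2pt]
F_4&\{4\}&E_6&\{1\}&15&16
\end{array}
$$
Let $V$ be the first fundamental module of $G'$, and let $R'$ be the ring of the
multicone over $G'/P_{J'}$. The group $G$ is the stabilizer of a linear form
$h_1\in V^*$, whose orbit $\Omega$ under $\C^*\times G'$ is open. The highest
weight vectors of $G'$ indexed by $J'$ are highest weight vectors of $G$ for the
weights indexed by $J$. So the multicone of $G$ lies in the section $h_1=0$ of
the multicone of $G'$, and by the table it has codimension one in the latter
multicone.

By \S\ref{sec:D} for $D_{n+1}$, and since $\omega_1$ is minuscule for $E_6$, the
ring $R'$ has a degeneration $\cR$ of the kind given by
Proposition~\ref{prop:heap}, with $p_\emptyset\in V^*$. As $\lambda$ is
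fundamental, $\emptyset$ has exactly one neighbour in $L^w$. Choose a linear
combination $g$ of those $\tilde p_I$ for which $p_I\in V^*$, such that
$$
h=\tilde p_\emptyset+zg
$$
takes the value $h_1$ at $z=1$. For all but finitely many $z\neq0$, the value of
$h$ lies in $\Omega$, and the fibre of $\cR/(h)$ is then isomorphic to
$R'/(h_1)$. By Lemma~\ref{lem:cut}, the ring $R'/(h_1)$ is a domain and
degenerates to $\C[L^w\setminus\{\emptyset\}]$. It surjects onto $R_J$ and has
the same dimension, so it equals $R_J$.

\medskip
Together with Proposition~\ref{prop:necessary}, this proves
Theorem~\ref{thm:flag}.

\section{Consequences}

Taking for $J$ the set of all nodes, we can say exactly in which types the
expectation of \cite{DY} is met.

\begin{cor}
Let $G$ be simple. The ring of the multicone over $G/B$ degenerates to a Hibi
ring if and only if $G$ is of type $A_n$ or $C_n$ (including $B_2=C_2$).
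\end{cor}

The failure is already visible on small Schubert varieties.

\begin{cor}
Let $G$ be simply laced of finite type and let $X=\overline{BwB}/B$. If
$\bigoplus_{\lambda\ \mathrm{dominant}}H^0(X,\mathcal L_\lambda)$ degenerates to
a Hibi ring, then every root of $\Inv(w)$ is a sum of distinct simple roots.
\end{cor}

\begin{proof}
Fix $i$ and write $w=w'u$, where $u\omega_i=\omega_i$ and $w'$ is minimal in its
coset. The part of the ring with degrees in $\N\omega_i$ is $R_{w'}(\omega_i)$.
By Theorem~\ref{thm:schubert}, the element $w'$ is $\omega_i$-minuscule. Since
$\Inv(w)=\Inv(u)\cup u^{-1}\Inv(w')$, every $\beta\in\Inv(w)$ satisfies
$\langle\omega_i,\beta^\vee\rangle\leq1$. This number is the coefficient of
$\alpha_i$ in $\beta$.
\end{proof}

For example, in type $D_4$ the element $w=s_2s_1s_3s_4s_2$ has
$\theta\in\Inv(w)$. So no distributive lattice is available for this Schubert
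variety of dimension five.

Theorem~\ref{thm:bound} also excludes other classes of polytopes.

\begin{cor}
Suppose that $\langle\omega_j,\theta^\vee\rangle\geq2$ and that $R_{\{j\}}$
degenerates to $\C[\Delta]$. Then $\Delta$ is not the chain polytope of a poset,
and the matrix with rows $(u_F,b_F)$ is not totally unimodular.
\end{cor}

\begin{proof}
It suffices to show that $\delta(\Delta)\leq1$ in both cases. The facets of a
chain polytope are $x_p\geq0$ and $1-\sum_{p\in K}x_p\geq0$, where $K$ is a
maximal chain \cite{Sta}. Each of them occurs in a relation of degree $1$.

In the second case, since $\Delta$ is bounded, each normal occurs in a relation
whose support is a minimal linearly dependent set, say of $r$ normals. Choose
$r-1$ coordinates on which these normals have rank $r-1$. By Cramer's rule, we
may take the $a_F$ to be the absolute values of the minors of size $r-1$ in
these coordinates. The degree $\sum a_Fb_F$ is then, up to sign, a minor of size
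$r$ of the matrix $(u_F,b_F)$. So it is at most $1$.
\end{proof}

In type $E_8$, where $\langle\omega_4,\theta^\vee\rangle=6$, every normal toric
degeneration of $R_{\{4\}}$ has a facet that occurs in no relation of degree less
than $6$.

\begin{rem}
The obstruction cannot be read off the Hilbert function. In type $G_2$, Weyl's
formula gives $R_{\{2\}}$ the Hilbert series $(1+8q+8q^2+q^3)/(1-q)^6$. Let $Q$
be the poset on $a,b,c,d,e$ with $a\prec c,d,e$ and $b\prec e$. It has $14$
ideals, and all its maximal chains have two elements. The numerator of the
Hilbert series of its Hibi ring is therefore symmetric of degree $3$ \cite{Hi},
with linear coefficient $14-6=8$. So the two series agree. Nevertheless,
$R_{\{2\}}$ degenerates to no Hibi ring, by Theorem~\ref{thm:flag}.
\end{rem}

\begin{rem}
The total order in Definition~\ref{def:grading} was needed only to exclude
$J=\{1,n-1,n\}$ in type $D_n$. Condition (1) of Theorem~\ref{thm:flag} is
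necessary for any map $c:L\to J$ that makes the relations of $\C[L]$
homogeneous, since the fibres of such a map are sublattices.
\end{rem}

We do not decide whether the multicones outside the table degenerate to other
toric varieties whose rings are generated in the fundamental degrees. For Schubert
varieties, our classification covers one line bundle at a time, in simply laced
types. For their multicones we have obtained only a necessary condition.

\begin{thebibliography}{DEKM}

\bibitem[AB]{AB} V.~Alexeev and M.~Brion, \emph{Toric degenerations of spherical
varieties}, Selecta Math. (N.S.) 10 (2004), 453--478.

\bibitem[ABS]{ABS} F.~Ardila, T.~Bliem and D.~Salazar, \emph{Gelfand--Tsetlin
polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset
polytopes}, J. Combin. Theory Ser. A 118 (2011), 2454--2462.

\bibitem[Ca]{Ca} P.~Caldero, \emph{Toric degenerations of Schubert varieties},
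Transform. Groups 7 (2002), 51--60.

\bibitem[DY]{DY} R.~Dehy and R.~W.~T.~Yu, \emph{Degeneration of Schubert varieties
of $SL_n/B$ to toric varieties}, arXiv:math/0012124.

\bibitem[DEKM]{DEKM} A.~Dranowski, B.~Elek, J.~Kamnitzer and C.~Morton-Ferguson,
\emph{Heaps, crystals, and preprojective algebra modules}, Selecta Math. (N.S.)
30 (2024).

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[FFL]{FFL} X.~Fang, G.~Fourier and P.~Littelmann, \emph{On toric
degenerations of flag varieties}, arXiv:1609.01166.

\bibitem[GL]{GL} N.~Gonciulea and V.~Lakshmibai, \emph{Degenerations of flag and
Schubert varieties to toric varieties}, Transform. Groups 1 (1996), 215--248.

\bibitem[Hi]{Hi} T.~Hibi, \emph{Distributive lattices, affine semigroup rings and
algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987), 93--109.

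\bibitem[HM]{HM} J.-M.~Hwang and N.~Mok, \emph{Deformation rigidity of the
rational homogeneous space associated to a long simple root}, Ann. Sci. \'Ecole
Norm. Sup. 35 (2002), 173--184.

\bibitem[It]{It} A.~Ito, \emph{Algebro-geometric characterization of Cayley
polytopes}, Adv. Math. 270 (2015), 598--608.

\bibitem[JKSV]{JKSV} M.~Joswig, K.~Kuehn, B.~Sturmfels and M.~Vall\'ee,
\emph{Tropical geometry of $G_2$}, arXiv:2611.24456.

\bibitem[Ka]{Ka} K.~Kaveh, \emph{SAGBI bases and degeneration of spherical
varieties to toric varieties}, Michigan Math. J. 53 (2005), 109--121.

\bibitem[Ki]{Ki} S.~Kim, \emph{Standard monomial theory for flag algebras of
$GL(n)$ and $Sp(2n)$}, J. Algebra 320 (2008), 534--568.

\bibitem[KM]{KM} M.~Kogan and E.~Miller, \emph{Toric degeneration of Schubert
varieties and Gelfand--Tsetlin polytopes}, Adv. Math. 193 (2005), 1--17.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Rational curves on algebraic varieties},
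Springer, 1996.

\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and
representation theory}, Birkh\"auser, 2002.

\bibitem[LM]{LM} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry
of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Li]{Li} P.~Littelmann, \emph{A Littlewood--Richardson rule for
symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem[MM]{MM} I.~Makedonskyi and I.~Makhlin, \emph{Poset polytopes and pipe
dreams: toric degenerations and beyond}, arXiv:2403.09959.

\bibitem[Pa]{Pa} S.~Payne, \emph{Stable base loci, movable curves, and small
modifications, for toric varieties}, Math. Z. 253 (2006), 421--431.

\bibitem[Pr]{Pr} R.~A.~Proctor, \emph{Minuscule elements of Weyl groups, the
numbers game, and $d$-complete posets}, J. Algebra 213 (1999), 272--303.

\bibitem[SW]{SW} P.~Spacek and C.~Wang, \emph{Chevalley polytopes and
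Newton--Okounkov bodies}, arXiv:2411.10276.

\bibitem[Sta]{Sta} R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput.
Geom. 1 (1986), 9--23.

\bibitem[Ste]{Ste} J.~R.~Stembridge, \emph{Minuscule elements of Weyl groups},
J. Algebra 235 (2001), 722--743.

\end{thebibliography}

\end{document}
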